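\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,mathrsfs,bm}

\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}_L}
\newcommand{\gr}{{\mathtt g}}
\newcommand{\dt}{\partial_t}
\newcommand{\ul}[1]{\underline{#1}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\uI}{\ul{\cI}}
\newcommand{\uE}{\ul{\cE}}
\newcommand{\uG}{\ul{\Gamma}}
\newcommand{\bp}{\bm{\partial}}
\newcommand{\np}{\nabla^\varphi}
\newcommand{\fd}{{\mathfrak d}}
\newcommand{\cd}{\check{\mathfrak d}}
\newcommand{\cb}{\chi_{\rm b}}
\newcommand{\tphi}{\widetilde{\varphi}}
\newcommand{\jump}[1]{\llbracket #1\rrbracket}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}

\begin{document}

\title[A short proof for the moving contact line problem]
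{A short proof of the a priori estimates for the moving contact line problem
for the $2D$ nonlinear shallow water equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study irrotational shallow water flows in two horizontal dimensions around a
fixed, partially immersed body whose walls are not vertical, so that the contact
line is a free boundary. Iguchi and Lannes proved a priori estimates of every order
$m\geq3$ for this problem. We give a short self-contained proof of their theorem,
the critical case $m=3$ included. The pressure under the body is kept as an unknown,
and the model is treated as one first order system on both sides of the contact line.
A single multiplier identity then bounds both the energy and the trace that governs
the contact line. No velocity potential, second order good unknown, or
characteristic field is needed.
\end{abstract}

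\maketitle

\noindent{\bf MSC:} 35L04, 35R35, 74F10

\noindent{\bf Keywords:} Wave-structure interactions; moving contact lines;
transmission problems; multiplier method.

%======================================================================
\section{Introduction}

\subsection{General setting}
In the model of Lannes \cite{Lannes} for a body partially immersed in shallow water,
the pressure is prescribed where the surface is free, and the elevation is prescribed
where the water touches the body. The horizontal plane thus splits into an exterior
region, where the equations are hyperbolic, and an interior region, where they are of
incompressible type. Unless the walls of the body are vertical, the curve between the
two regions is unknown. Its speed depends on the traces of first order derivatives of
the solution, and the trace theorem is too weak to control it.

The problem was solved in one horizontal dimension in \cite{IL1}. In two dimensions
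and for vertical walls, it was solved in \cite{Bocchi} under radial symmetry and in
\cite{IL2} without symmetry. For a moving contact line in two dimensions, Iguchi and
Lannes \cite{IL} obtained a priori estimates at the quasilinear regularity threshold.
Their proof, the only one that we know of, eliminates the pressure by means of an
interior velocity potential and then has three main stages. An energy estimate is
deduced from a weak dissipativity property. A separate trace estimate is obtained
from characteristic fields and Rellich identities. Finally, second order good
unknowns are constructed in order to differentiate the potential without loss.

The purpose of this article is to give a simpler proof of the same theorem. We keep
the pressure and regard the contact line as a curve across which the solution of a
single first order system has a jump in its gradient. This leads to three
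simplifications.
\begin{itemize}
\item One multiplier, used on both sides of the curve, gives a positive energy whose
flux jumps by a negative multiple of the square of the required trace. This identity
replaces the first two stages above.
\item If the interior divergence constraint holds exactly, the interior pressure
drops out of the identity. We never estimate it and never introduce a potential, so
the third stage and the boundary evolution equation for the potential disappear.
\item All commutators belong to one class, which is estimated by counting
derivatives, for all $m\geq3$ at once. An interpolation inequality then propagates
all the pointwise conditions, including transversality when $m=3$.
\end{itemize}

Several ingredients are not ours. Good unknowns are due to Alinhac \cite{Alinhac}.
Trace estimates by multipliers go back to Rellich \cite{Rellich}; see \cite{LLT} for
the wave equation and \cite{MS,EIMO} for interfaces. Our density combines the energy
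and the pseudomomentum of acoustics, for which see \cite{AM}. From \cite{IL} we take
the regularizing diffeomorphism, the control of the contact line by the trace of the
good unknown for the elevation, and the use of irrotationality to recover normal
derivatives. The divergence form in Lemma \ref{lem:div}, the idea of extending
interior remainders across the curve, and the $L^4$ interpolation in Lemma
\ref{lem:rem} also come from \cite{IL}. Whatever we need of these is proved below.
Section and theorem numbers of \cite{IL} refer to its arXiv version of January 2025.

\subsection{Problem setting}
At time $t$, a Jordan curve $\Gamma(t)\subset\R^2$ separates the bounded interior
region $\cI(t)$ from the exterior region $\cE(t)$. Let $Z$ be the surface elevation,
$H=H_0+Z$ the depth, $V$ the velocity, and $\ul P$ the surface pressure. With
$(a_1,a_2)^\perp=(-a_2,a_1)$, the equations in each region are
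\begin{equation}\label{SW}
\begin{cases}
\dt Z+\nabla\cdot(HV)=0,\\
\dt V+(V\cdot\nabla)V+\gr\nabla Z=-\frac1\rho\nabla\ul P,\\
\nabla^\perp\cdot V=0,
\end{cases}
\end{equation}
where $H_0,\gr,\rho$ are positive constants. Given the bottom $Z_{\rm w}(x)$ of the
body and the constant atmospheric pressure $P_{\rm atm}$, one imposes
\begin{equation}\label{MC}
\begin{cases}
\ul P=P_{\rm atm}\ \mbox{ in }\cE(t),\qquad Z=Z_{\rm w}\ \mbox{ in }\cI(t),\\
Z,\ V,\ \ul P\ \mbox{ are continuous across }\Gamma(t).
\end{cases}
\end{equation}

\subsection{Coordinate transformation}
We use the same coordinates as \cite{IL}. Fix a smooth, positively oriented Jordan
curve $\uG$, with interior $\uI$, exterior $\uE$, arc length parametrization
$\ul x(s)$, $s\in\T=\R/L\mathbb Z$, outward normal $\ul N=-(\ul x')^\perp$, and
curvature $\kappa$, so that $\ul N'=\kappa\ul x'$. Fix $r_0>0$ such that
$r_0\sup|\kappa|<1$ and $\theta(r,s)=\ul x(s)+r\ul N(s)$ is a diffeomorphism from
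$(-r_0,r_0)\times\T$ onto a neighborhood $U$ of $\uG$. In the coordinates $(r,s)$,
the curve $\Gamma(t)$ is a graph $r=\gamma(t,s)$.

Let $\eta_0\in(0,1)$. Take $\chi\in C_0^\infty((-1,1))$ with $0\leq\chi\leq1$,
$\chi=1$ near $0$, and $\eta_0\sup|\chi'|<1$. With
$\Lambda=(1-\partial_s^2)^{1/2}$, define $\varphi(t,x)=x+\tphi(t,x)$ by $\tphi=0$
outside $U$ and
\begin{equation}\label{phi}
\tphi(t,\theta(r,s))=\chi(r/r_0)\gamma^{\rm ext}(t,r,s)\ul N(s),\qquad
\gamma^{\rm ext}=\chi(\varepsilon r\Lambda)\gamma.
\end{equation}
The small constant $\varepsilon>0$ is fixed in Lemma \ref{lem:phi}. The map
$\varphi(t,\cdot)$ then sends $\uE,\uI,\uG$ diffeomorphically onto
$\cE(t),\cI(t),\Gamma(t)$. We put
\[
(\zeta,h,v,\ul p)=(Z,H,V,\ul P)\circ\varphi,\qquad u=(\zeta,v),\qquad w=v-\dt\varphi.
\]
These functions are defined on $\Omega=\uE\cup\uI$, and derivatives are always taken
separately in the two components. The subscripts e and i denote restrictions to
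$\uE$ and $\uI$, and $\jump f=f_{\rm e}-f_{\rm i}$ on $\uG$. The physical derivatives
become the commuting operators
\[
\np=(\partial_1^\varphi,\partial_2^\varphi)^{\rm T}
=((\partial\varphi)^{-1})^{\rm T}\nabla,\qquad
\dt^\varphi=\dt-\dt\varphi\cdot\np,
\]
where $\partial\varphi$ is the spatial Jacobian matrix. We set $J=\det\partial\varphi$.

\subsection{Main result}
Write $\bp=(\dt,\partial_1,\partial_2)$ and
\[
\|f\|_{k,{\rm e}}=\sum_{j=0}^k\|\dt^jf\|_{H^{k-j}(\uE)},\qquad
|\gamma|_k=\sum_{j=0}^k|\dt^j\gamma|_{H^{k-j}(\T)},
\]
and define $\|f\|_{k,{\rm i}}$ in the same way on $\uI$. The energy of order $m$ is
\begin{align*}
E_m&=\sum_{|\alpha|=m}\Bigl(
\|\bp^\alpha u-(\bp^\alpha\varphi\cdot\np)u\|_{L^2(\uE)}
+\|\bp^\alpha v-(\bp^\alpha\varphi\cdot\np)v\|_{L^2(\uI)}\Bigr)\\
&\quad+\|u\|_{m-1,{\rm e}}+\|v\|_{m-1,{\rm i}}.
\end{align*}
We call a solution \emph{regular} if the derivatives of order at most $m+1$ of
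$u_{\rm e}$, $v_{\rm i}$, $\gamma$ are continuous in time with values in $L^2$, and
those of order at most $m$ of $\ul p_{\rm i}$ are continuous with values in $H^1$.
This only serves to justify the computations; no constant depends on these norms.

\begin{assumption}\label{ass:body}
There is an open set $\uI_0\supset\overline{\cI(0)}$ such that
$Z_{\rm w}\in C^{m+1}(\overline{\uI_0})$,
$\|Z_{\rm w}\|_{W^{m+1,\infty}(\uI_0)}\leq M_0$, and $H_0+Z_{\rm w}\geq c_0$ in $\uI_0$.
\end{assumption}

The result that we prove is \cite[Theorem 1]{IL}.

\begin{theorem}\label{th:main}
Fix an integer $m\geq3$ and constants $c_0,M_0>0$ and $0<\eta_0^{\rm in}<\eta_0<1$.
There are $T_0,C>0$ with the following property. Suppose that Assumption
\ref{ass:body} holds, and that a regular solution of \eqref{SW}--\eqref{MC} on
$[0,T]$, $T\leq T_0$, satisfies at $t=0$
\begin{equation}\label{ini}
\begin{cases}
\gr h-|w|^2\geq2c_0\ \mbox{ in }\uE,\qquad
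|\jump{\ul N\cdot\nabla\zeta}|\geq2c_0\ \mbox{ on }\uG,\\
|\gamma|_{L^\infty(\T)}\leq\eta_0^{\rm in}r_0,\qquad E_m+|\gamma|_{m-1}\leq M_0.
\end{cases}
\end{equation}
Then, for $0\leq t\leq T$,
\begin{equation}\label{pointwise}
\gr h-|w|^2\geq c_0\ \mbox{ in }\uE,\quad
|\jump{\ul N\cdot\nabla\zeta}|\geq c_0\ \mbox{ on }\uG,\quad
|\gamma|_{L^\infty(\T)}\leq\eta_0r_0,
\end{equation}
and
\begin{equation}\label{APE}
\sup_{0\leq t\leq T}\bigl(E_m(t)+|\gamma(t)|_{m-1}\bigr)
+\int_0^T|\gamma(t)|_m^2\,{\rm d}t\leq C.
\end{equation}
\end{theorem}

\begin{remark}
{\bf i.} The constants depend only on $m,c_0,M_0,\eta_0,\eta_0^{\rm in}$ and on the
fixed data $\gr,H_0,\uG,r_0,\chi,\varepsilon$. The same holds for the constants
implicit in $\lesssim$ and $O(\cdot)$ below.

{\bf ii.} Since $Z_{\rm w}$ is given on $\uI_0$, the inclusion $\cI(t)\subset\uI_0$
is part of the notion of solution. If one prefers not to presuppose it, one adds it
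to the continuity argument of Section \ref{sect:end}. By \eqref{holder} it persists,
with $T_0$ now depending also on the distance from $\cI(0)$ to $\partial\uI_0$, as in
\cite[Section 7.5]{IL}.
\end{remark}

\subsection{Organization of this article}
Section \ref{sect:basic} rewrites the model as a single system and states the
bootstrap hypotheses. Section \ref{sect:lin} contains the multiplier identity and the
resulting linear estimate. In Section \ref{sect:GU} we show that the tangential good
unknowns, corrected by lower order terms, solve this linear problem. Section
\ref{sect:APE} bounds the lower order terms and concludes the proof.

The only results used without proof are the embedding
$H^{1/2}(\R\times\T)\subset L^4(\R\times\T)$ and the Gagliardo--Nirenberg
inequalities in $\uE$ and $\uI$ (see \cite{AF}),
\begin{equation}\label{GN}
\|f\|_{L^4}\lesssim\|f\|_{L^2}^{1/2}\|f\|_{H^1}^{1/2},\qquad
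\|f\|_{L^\infty}\lesssim\|f\|_{L^4}^{1/2}\|f\|_{W^{1,4}}^{1/2}.
\end{equation}
Norms with double bars are taken on $\Omega$ unless another domain is shown. We write
$\bp^kf$ and $\bp^{\leq k}f$ for the collections of space-time derivatives of order
$k$ and of order at most $k$.

%======================================================================
\section{Basic properties of the model and of the diffeomorphism}\label{sect:basic}
We first put the equations in the same form in both regions. We then estimate
$\varphi$ and collect the bounds that follow directly from the bootstrap hypotheses.

\subsection{An equivalent formulation}
Introduce the piezometric head and the material derivative,
\[
\xi=\zeta+\frac{\ul p-P_{\rm atm}}{\rho\gr},\qquad
D_t=\dt^\varphi+v\cdot\np=\dt+w\cdot\np,
\]
and the linear operator
\[
\cL(\dot\zeta,\dot v,\dot\xi)=\bigl(D_t\dot\zeta+h\np\cdot\dot v,\ \
D_t\dot v+\gr\np\dot\xi,\ \ (\np)^\perp\cdot\dot v\bigr).
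\]
Then \eqref{SW}--\eqref{MC} read
\begin{equation}\label{sys}
\cL(u,\xi)=0\ \mbox{ in }\Omega,\qquad\jump{(u,\xi)}=0,\qquad
\xi_{\rm e}=\zeta_{\rm e},\qquad\zeta_{\rm i}=Z_{\rm w}\circ\varphi.
\end{equation}
In $U$ we put $n=\np r/|\np r|$ and $\omega=w\cdot n$, so that
\begin{equation}\label{split}
\np=|\np r|\,n\,\partial_r+(\np s)\,\partial_s.
\end{equation}
On $\uG$, the vector $n$ is the outward unit normal to $\Gamma(t)$, and $\omega$ is
the normal velocity of the water relative to $\Gamma(t)$. We also fix
$\cb\in C_0^\infty(U)$ with $0\leq\cb\leq1$ and $\cb=1$ near $\uG$.

\subsection{Estimates for the diffeomorphism}
\begin{lemma}\label{lem:phi}
For $\varepsilon$ small enough, the bounds $|\gamma|_{L^\infty}\leq\eta_0r_0$ and
$|\gamma|_{H^2}\leq2M_0$ imply that $\varphi(t,\cdot)$ is a diffeomorphism with
$J\gtrsim1$. Moreover, $\|\bp^{\leq k}\tphi\|_{L^2\cap L^4}\lesssim|\gamma|_k$ for
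$0\leq k\leq m+1$.
\end{lemma}

\begin{proof}
We have $\varphi(t,\theta(r,s))=\theta(\tilde r,s)$ with
$\tilde r=r+\chi(r/r_0)\gamma^{\rm ext}$. Expanding in Fourier series gives
$|\partial_r\gamma^{\rm ext}|\leq C\varepsilon|\gamma|_{H^2}$, and hence
$|\gamma^{\rm ext}-\gamma|\leq C\varepsilon r_0|\gamma|_{H^2}$ in $U$, with $C$
independent of $\varepsilon$. Therefore
\[
\partial_r\tilde r\geq1-\eta_0\sup|\chi'|-C'\varepsilon M_0,
\]
and we fix $\varepsilon$ so that the right-hand side is positive. Since $\tilde r=r$
near $\pm r_0$, the map $r\mapsto\tilde r$ is a bijection of $(-r_0,r_0)$, and
$J=(\partial_r\tilde r)(1+\kappa\tilde r)/(1+\kappa r)\gtrsim1$.

For $\psi\in C_0^\infty(\R)$, the quantity
$\lambda\|\psi(\varepsilon\lambda\,\cdot)\|_{L^2(\R)}^2
+\|\psi(\varepsilon\lambda\,\cdot)\|_{\dot H^{1/2}(\R)}^2$
does not depend on $\lambda\geq1$. By Parseval's identity,
$f\mapsto\psi(\varepsilon r\Lambda)f$ is thus bounded from $L^2(\T)$ to
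$H^{1/2}(\R\times\T)\subset L^2\cap L^4$. It remains to note that
$\dt^i\partial_s^j\partial_r^l\gamma^{\rm ext}
=\chi^{(l)}(\varepsilon r\Lambda)(\varepsilon\Lambda)^l\dt^i\partial_s^j\gamma$.
\end{proof}

\subsection{The bootstrap hypotheses}
Consider a solution as in Theorem \ref{th:main} and put
\[
E=1+E_m,\qquad S=E+|\gamma|_m.
\]
The following assumption is in force until Section \ref{sect:end}, where it is removed.

\begin{assumption}\label{ass:boot}
On $[0,T]$, the inequalities \eqref{pointwise} hold, and
\begin{equation}\label{boot}
\|u\|_{m-1,{\rm e}}+\|v\|_{m-1,{\rm i}}+|\gamma|_{m-1}\leq2M_0,\qquad
\int_0^TS^{3/2}\,{\rm d}t\leq1.
\end{equation}
\end{assumption}

Lemma \ref{lem:phi} and \eqref{GN} give
\begin{equation}\label{bphi}
\begin{cases}
\|\bp^{\leq m-1}\tphi\|_{L^2\cap L^4}+\|\bp^{\leq m-2}\tphi\|_{L^\infty}\lesssim1,\\
\|\bp^{m-1}\varphi\|_{L^\infty}\lesssim S^{1/2},\qquad
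\|\bp^m\varphi\|_{L^2\cap L^4}\lesssim S.
\end{cases}
\end{equation}
By the chain rule, $|\bp^{\leq m-1}\zeta_{\rm i}|\lesssim1+|\bp^{m-1}\varphi|$.
Together with \eqref{boot} and \eqref{GN}, this yields
\begin{equation}\label{bu}
\|\bp^{\leq m-1}u\|_{L^2}+\|\bp^{\leq m-2}u\|_{L^4}
+\|\bp^{\leq m-3}u\|_{L^\infty}\lesssim1.
\end{equation}
In particular $u$ and $\bp\varphi$ are bounded. The functions $h$ and $J$ in $\Omega$,
and $|\np r|$ in $U$, are bounded above and below by positive constants.

%======================================================================
\section{Energy and trace estimate for a linearized problem}\label{sect:lin}
This section contains the main step of the proof. The unknowns are a scalar $a$ and a
vector $b$ on $\Omega$, which stand for variations of $\xi$ and $v$. The elevation
can only vary in $\uE$, and its variation is $\bar a=\mathbf 1_{\uE}\,a$. We consider
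\begin{equation}\label{lin}
\begin{cases}
D_t\bar a+\np\cdot(hb)=f_1,\\
D_tb+\gr\np a=f_2,\\
(\np)^\perp\cdot b=f_3
\end{cases}
\quad\mbox{in }\Omega,\qquad\mbox{with }f_1=0\mbox{ in }\uI,
\end{equation}
under the transmission conditions
\begin{equation}\label{linjump}
\jump{\omega\bar a+hn\cdot b}=\jump{\gr a+\omega n\cdot b}=\jump{n^\perp\cdot b}=0.
\end{equation}

\begin{proposition}\label{prop:lin}
Let $(a,b)\in C([0,T];H^1(\Omega))$, with $(\bar a,b)\in C^1([0,T];L^2(\Omega))$,
solve \eqref{lin}--\eqref{linjump}. Put
$\mu=1+\|\bp u\|_{L^\infty}+\|\bp^2\varphi\|_{L^\infty}$. Then
\begin{multline*}
\sup_{[0,T]}\|(\bar a,b)\|_{L^2}+|a_{\rm e}|_{L^2((0,T)\times\uG)}\\
\leq Ce^{C\int_0^T\mu\,{\rm d}t}
\Bigl(\|(\bar a,b)(0)\|_{L^2}+\int_0^T\|(f_1,f_2,f_3)\|_{L^2}\,{\rm d}t\Bigr).
\end{multline*}
\end{proposition}

\begin{proof}
{\bf Step 1.} The multiplier.
On $\uG$ we have $\omega^2\leq\gr h-c_0$ and $h\lesssim1$. Hence there is a constant
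$\lambda\in(0,1)$ such that the field $X=-\lambda\sqrt{\gr h}\,\cb n$ satisfies
\begin{equation}\label{X}
\omega-n\cdot X\gtrsim1\quad\mbox{on }\uG.
\end{equation}
Note that $\jump X=0$ and $|\bp X|\lesssim\mu$. Define
\[
\mathfrak e=\tfrac12\gr\bar a^2+\tfrac12h|b|^2+\bar a\,X\cdot b,\qquad
\mathfrak F=(\gr a+X\cdot b)hb+\tfrac12(\gr\bar a^2-h|b|^2)X.
\]
Since $|X|\leq\lambda\sqrt{\gr h}$, the density $\mathfrak e$ is comparable to
$\bar a^2+|b|^2$.

\noindent{\bf Step 2.} The identity in $\Omega$.
We expand the derivatives and use
\[
X\cdot(b\cdot\np)b-b\cdot(X\cdot\np)b=(b^\perp\cdot X)\,(\np)^\perp\cdot b.
\]
This gives, in both regions,
\begin{equation}\label{bulk}
D_t\mathfrak e+\np\cdot\mathfrak F
=(\gr a+X\cdot b)f_1+(hb+\bar aX)\cdot f_2+h(b^\perp\cdot X)f_3+Q,
\end{equation}
where
\begin{align*}
Q&=\tfrac12(D_th-X\cdot\np h)|b|^2+\bar a\,b\cdot D_tX\\
&\quad+hb\cdot(b\cdot\np)X+\tfrac12(\gr\bar a^2-h|b|^2)\np\cdot X.
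\end{align*}
Thus $|Q|\lesssim\mu\mathfrak e$. Moreover $af_1=\bar af_1$, so $a_{\rm i}$ does not
occur in the right-hand side of \eqref{bulk}.

\noindent{\bf Step 3.} The jump of the flux.
Call $\sigma_1,\sigma_2,\sigma_3$ the three quantities inside the brackets in
\eqref{linjump}, in that order. On either side of $\uG$ we have $X=(n\cdot X)n$ and
$2h(n\cdot b)\sigma_1-h^2(n\cdot b)^2=\sigma_1^2-\omega^2\bar a^2$. Hence
\begin{align*}
\omega\mathfrak e+n\cdot\mathfrak F
&=(\gr a+X\cdot b)\sigma_1+\tfrac12(n\cdot X-\omega)(\gr\bar a^2-h|b|^2)\\
&=\sigma_1\sigma_2+\frac{n\cdot X-\omega}{2h}
\bigl(\sigma_1^2-h^2\sigma_3^2+(\gr h-\omega^2)\bar a^2\bigr).
\end{align*}
In the last line only $\bar a$ has a jump, so that
\begin{equation}\label{flux}
\jump{\omega\mathfrak e+n\cdot\mathfrak F}
=-\frac{(\omega-n\cdot X)(\gr h-\omega^2)}{2h}\,a_{\rm e}^2.
\end{equation}

\noindent{\bf Step 4.} Conclusion.
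Let $\mathscr E=\int_\Omega J\mathfrak e$. The transport and divergence theorems in
$\cE(t)$ and $\cI(t)$ give
\[
\frac{{\rm d}\mathscr E}{{\rm d}t}
=\int_\Omega J\bigl(D_t\mathfrak e+\np\cdot\mathfrak F+\mathfrak e\,\np\cdot v\bigr)
+\int_{\uG}\jump{\omega\mathfrak e+n\cdot\mathfrak F}\,|\partial_s\varphi|\,{\rm d}s.
\]
By \eqref{X}--\eqref{flux}, there is $c>0$ such that
\[
\frac{{\rm d}\mathscr E}{{\rm d}t}+c|a_{\rm e}|_{L^2(\uG)}^2
\leq C\mu\mathscr E+C\|(f_1,f_2,f_3)\|_{L^2}\mathscr E^{1/2}.
\]
Gronwall's lemma bounds $\mathscr E^{1/2}$, and an integration in time then bounds
the trace.
\end{proof}

\begin{remark}
In $\uE$, the choices $X=w$ and $X=\sqrt{\gr h}\,n$ would give, up to cut-offs and
lower order terms, the two energy densities of \cite[Sections 3 and 4]{IL}. In $\uI$,
the terms containing $X$ form a Rellich identity. What is gained here is formula
\eqref{flux}: it shows that one field $X$ can make the energy positive and dissipate
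the trace at the same time.
\end{remark}

%======================================================================
\section{Good unknowns and their equations}\label{sect:GU}
This section is algebraic. We define a class of remainders, differentiate
\eqref{sys} modulo this class, and bring the result to the form
\eqref{lin}--\eqref{linjump}.

\subsection{Good unknowns and remainders}
Consider the vector fields
\[
\fd_0=\dt,\quad\fd_1=\cb\partial_s,\quad(\fd_2,\fd_3)=(1-\cb)(\partial_1,\partial_2),
\quad(\fd_4,\fd_5)=(\partial_1,\partial_2).
\]
For a word $\beta=(j_1,\dots,j_k)$ of length $|\beta|=k\geq1$, put
\[
\fd^\beta=\fd_{j_1}\cdots\fd_{j_k},\qquad
\cd^\beta f=\fd^\beta f-(\fd^\beta\varphi\cdot\np)f.
\]
The derivatives $\bp^\alpha$ are among the $\fd^\beta$. We call $\beta$
\emph{tangential} if its letters are in $\{0,1,2,3\}$; the corresponding fields are
tangent to $[0,T]\times\uG$. The Leibniz rule reads
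$\fd^\beta(fg)=\sum\fd^{\beta'}f\,\fd^{\beta''}g$, the sum running over all splittings
of $\beta$ into two subwords. We write $\sum'$ if both subwords must be nonempty.

A \emph{coefficient} is a smooth function of $(x,u,\bp\varphi)$, defined for $h>0$ and
$J>0$, with no explicit dependence on $x$ for large $|x|$. Coefficients are bounded.
A \emph{factor} is
\begin{itemize}
\item a component of $\bp^ju$ with $j\geq1$, of order $j$ and weight $j$, or
\item a component of $\bp^j\varphi$ with $j\geq2$, of order $j$ and weight $j-1$.
\end{itemize}
A \emph{monomial} is a coefficient times a product of factors. Its weight is the sum
of their weights, and its order is the largest of their orders (one if there is no
factor). For $k\geq2$, let $\cR_k$ be the set of finite sums of monomials that
\begin{quote}
have order at most $k$, have weight at most $k+1$, and contain at least one factor
that is a derivative of $u$.
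\end{quote}
For vectors, this is understood componentwise. The elements of $\cR_k$ met below are
given by formulas that do not depend on the solution.

Each of the operators $\fd_j$, $\dt^\varphi$, $\np$ raises the order and the weight by
at most one. In particular, $\fd^\beta\varphi$ has order at most $|\beta|$ and weight
at most $|\beta|-1$, and for $|\beta|=k\geq2$ we have
\begin{equation}\label{rules}
\bp\cR_k\subset\cR_{k+1},\qquad
\fd_j\cd^\beta u-\cd^{(j,\beta)}u=-\fd^\beta\varphi\cdot\fd_j\np u\in\cR_k.
\end{equation}

\subsection{Differentiation of the equations}
\begin{lemma}\label{lem:comm}
If $2\leq|\beta|=k\leq m$, then $\cL\,\cd^\beta(u,\xi)\in\cR_k$.
\end{lemma}

\begin{proof}
Let $f$ be a component of $(u,\xi)$. Its space-time differential is
${\rm d}f=\dt^\varphi f\,{\rm d}t+\np f\cdot{\rm d}\varphi$. The Lie derivatives along
the $\fd_j$ commute with ${\rm d}$ and annihilate ${\rm d}t$, so
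\[
{\rm d}(\fd^\beta f)=(\fd^\beta\dt^\varphi f)\,{\rm d}t
+\sum(\fd^{\beta'}\np f)\cdot{\rm d}(\fd^{\beta''}\varphi).
\]
Take the components in the basis $({\rm d}t,{\rm d}\varphi_1,{\rm d}\varphi_2)$. The
term with $\beta''=\beta$ cancels in the good unknown, and for $\nu\in\{t,1,2\}$ we get
\[
\partial_\nu^\varphi\cd^\beta f-\fd^\beta\partial_\nu^\varphi f
={\sum}'(\fd^{\beta'}\np f)\cdot\partial_\nu^\varphi\fd^{\beta''}\varphi
-\fd^\beta\varphi\cdot\partial_\nu^\varphi\np f.
\]
Now $\np f$ is a sum of coefficients times components of $\bp u$. For $f=\xi$, this
follows from $\gr\np\xi=-D_tv$. The right-hand side is therefore in $\cR_k$. It
remains to apply $\fd^\beta$ to $\cL(u,\xi)=0$. Since $\np\xi$ has a constant
coefficient, the commutator terms are products of $\fd^{\beta'}u$ and
$\fd^{\beta''}\np u$ with $\beta'$ nonempty, and these are in $\cR_k$ too.
\end{proof}

Proposition \ref{prop:lin} allows no source term in the interior mass equation. We
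therefore need the remainder of that equation in divergence form.

\begin{lemma}\label{lem:div}
If $|\beta|=m$, there is $R^\beta\in\cR_{m-1}$ such that
\[
\np\cdot\bigl(h\,\cd^\beta v+v\,\cd^\beta\zeta+R^\beta\bigr)=0\quad\mbox{in }\uI.
\]
\end{lemma}

\begin{proof}
Let $\{f,g\}=\partial_1f\,\partial_2g-\partial_2f\,\partial_1g$. For vector fields
$p,q$, consider the symmetric bilinear form
\begin{equation}\label{B}
B(p,q)=J^{-1}\bigl(\{p_1,q_2\}-\{p_2,q_1\}\bigr)
=\np\cdot\bigl((\np\cdot q)p-(p\cdot\np)q\bigr).
\end{equation}
Both expressions equal
$(\np\cdot p)(\np\cdot q)-\sum_{i,j}\partial_i^\varphi p_j\,\partial_j^\varphi q_i$.
In particular $B(p,\varphi)=\np\cdot p$. Now let $q=hv$, so that $JB(q,\varphi)=0$ in
$\uI$. Repeated use of
$(\fd_j+\operatorname{div}\fd_j)\{f,g\}=\{\fd_jf,g\}+\{f,\fd_jg\}$ gives
\[
B(\fd^\beta q,\varphi)+B(\fd^\beta\varphi,q)
+{\sum}'B(\fd^{\beta'}q,\fd^{\beta''}\varphi)=0.
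\]
Since $\np\cdot q=0$, the first two terms add up to $\np\cdot\cd^\beta q$. In each of
the others, use the symmetry to put the shorter word in the second argument of
\eqref{B}. The term is then the divergence of an expression of weight at most $m$ and
of order at most $\max(m-1,\lfloor m/2\rfloor+1)=m-1$. This expression lies in
$\cR_{m-1}$, because $\beta'$ is nonempty. Finally,
\[
\cd^\beta q-h\,\cd^\beta v-v\,\cd^\beta\zeta
={\sum}'\fd^{\beta'}\zeta\,\fd^{\beta''}v\in\cR_{m-1}.\qedhere
\]
\end{proof}

\subsection{Reduction to the linearized problem}
For a function $f$ on $\uI$, let $\mathsf Pf$ be its extension by reflection:
$\mathsf Pf=\cb\,f(\theta(-r,s))$ for $0<r<r_0$, and $\mathsf Pf=0$ in
$\uE\setminus U$. The operator $\mathsf P$ is bounded in $L^2$ and in $H^1$, it
commutes with $\dt$, and $\jump{\mathsf Pf}=0$. For a tangential word $\beta$ of length
$m$, define the correctors
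\[
z^\beta=\mathsf P(\cd^\beta\zeta_{\rm i}),\qquad
y^\beta=\mathsf P\bigl(h_{\rm i}^{-1}(v_{\rm i}\,\cd^\beta\zeta_{\rm i}+R^\beta)\bigr),
\]
and put
\begin{equation}\label{ab}
a^\beta=\cd^\beta\xi-z^\beta,\qquad b^\beta=\cd^\beta v+y^\beta.
\end{equation}
Observe that $\bar a^\beta=\cd^\beta\zeta-z^\beta$ in both regions.

\begin{proposition}\label{prop:red}
The pair $(a^\beta,b^\beta)$ solves \eqref{lin}--\eqref{linjump} with
\begin{equation}\label{source}
|(f_1,f_2,f_3)|\lesssim|R|+|\bp(z^\beta,y^\beta)|+|\bp u||b^\beta|
\end{equation}
for some $R\in\cR_m$. Moreover,
\begin{equation}\label{trace}
a_{\rm e}^\beta=-|\np r|\,\jump{\ul N\cdot\nabla\zeta}\,(n\cdot\fd^\beta\varphi)
\quad\mbox{on }\uG.
\end{equation}
\end{proposition}

\begin{proof}
Lemma \ref{lem:comm} gives \eqref{source}, and Lemma \ref{lem:div} gives $f_1=0$ in
$\uI$. If $\jump f=0$, the tangential derivatives of $f$ have no jump either. Setting
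$f'=|\np r|\jump{\partial_rf}$, we deduce from \eqref{split} that
\begin{equation}\label{jumps}
\jump{\np f}=f'n,\qquad\jump{D_tf}=\omega f',\qquad
\jump{\cd^\beta f}=-(n\cdot\fd^\beta\varphi)f'.
\end{equation}
The jump of $\cL(u,\xi)=0$ therefore yields
\[
\omega\zeta'+hn\cdot v'=0,\qquad\gr\xi'+\omega n\cdot v'=0,\qquad n^\perp\cdot v'=0.
\]
Multiply these relations by $-n\cdot\fd^\beta\varphi$. Since the correctors have no
jump, we obtain \eqref{linjump}. Finally, $a^\beta_{\rm e}=\jump{\cd^\beta\zeta}$ on
$\uG$, so \eqref{trace} follows from \eqref{jumps}.
\end{proof}

%======================================================================
\section{A priori estimates}\label{sect:APE}
We now prove Theorem \ref{th:main}. After bounding the lower order terms, we show
that $E$ and $|\gamma|_m$ are controlled by the quantities that Proposition
\ref{prop:lin} estimates. A continuity argument ends the proof.

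\subsection{Estimates for lower order terms}
\begin{lemma}\label{lem:body}
If $1\leq|\beta|\leq m$, then $\|\cd^\beta\zeta\|_{L^2(\uI)}\lesssim1$ and
$\|\bp\,\cd^\beta\zeta\|_{L^2(\uI)}\lesssim S$.
\end{lemma}

\begin{proof}
By the chain rule, $\fd^\beta(Z_{\rm w}\circ\varphi)$ is the sum of the terms
\[
\bigl((\nabla^lZ_{\rm w})\circ\varphi\bigr)(\fd^{\beta_1}\varphi,\dots,\fd^{\beta_l}\varphi)
\]
over the partitions of $\beta$ into $l$ nonempty subwords. The good unknown removes
the term $l=1$. In the others, all lengths are at most $m-1$, with equality for at
most one subword. After one more differentiation, the lengths are at most $m$ and add
up to at most $m+1$. Then at most two of them exceed $m-2$, and at most one equals
$m$. Both bounds follow from \eqref{bphi} and Assumption \ref{ass:body}.
\end{proof}

Each $\fd^\beta$ is a combination of the $\bp^\alpha$, $1\leq|\alpha|\leq|\beta|$, with
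smooth bounded coefficients, and $\cd^\beta u$ is the same combination of the
corresponding good unknowns. Since $\|\nabla u\|_{L^2\cap L^4}\lesssim1$, it follows
from \eqref{bphi}, \eqref{bu}, Lemma \ref{lem:body}, and the definition of $E_m$ that
\begin{equation}\label{good}
\|\cd^\beta u\|_{L^2}\lesssim
\begin{cases}1&\mbox{if }|\beta|<m,\\ E&\mbox{if }|\beta|=m,\end{cases}
\qquad\|\bp^mu\|_{L^2}\lesssim S.
\end{equation}

\begin{lemma}\label{lem:rem}
The following estimates hold:
\begin{enumerate}
\item[{\rm(i)}] $\|\bp^{\leq m-1}u\|_{L^4}+\|\bp^{\leq m-2}u\|_{L^\infty}\lesssim E^{1/2}$;
\item[{\rm(ii)}] $\|R\|_{L^2}\lesssim E^{1/2}$ for $R\in\cR_{m-1}$;
\item[{\rm(iii)}] $\|R\|_{L^2}\lesssim S^{3/2}$ for $R\in\cR_m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $K=1+\|\bp^{\leq m-1}u\|_{L^4}$. By \eqref{GN} and \eqref{bu},
$\|\bp^{\leq m-2}u\|_{L^\infty}\lesssim K^{1/2}$. Monomials with a single factor are
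covered by \eqref{bu} and \eqref{good}. For the others, let $j_1\geq j_2\geq\cdots$ be
the weights of the factors. By \eqref{bphi} and \eqref{bu}, a factor of weight at most
$m-2$ is $O(1)$ in $L^4$, and a factor of weight at most $m-3$ is $O(1)$ in $L^\infty$.

\noindent{\bf Step 1.} We show that $\|R\|_{L^2}\lesssim K$ for $R\in\cR_{m-1}$.
Here $\bp^m\varphi$ does not occur, and $j_2\leq m-2$ because the total weight is at
most $m$. The first two factors are thus $O(K)$ and $O(1)$ in $L^4$. The remaining
ones are bounded, unless $j_3=m-2$. In that case $m=3$ and there are exactly three
factors, all of weight one. One of them is a component of $\bp u$; we put it in
$L^\infty$ and the other two in $L^4$.

\noindent{\bf Step 2.} Proof of (i) and (ii).
Let $|\beta|=m-1$. By \eqref{rules}, \eqref{good}, and Step 1, the function
$\cd^\beta u$ is $O(1)$ in $L^2$ and $O(E+K)$ in $H^1$. By \eqref{GN},
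\[
\|\fd^\beta u\|_{L^4}\lesssim\|\cd^\beta u\|_{L^4}+1
+\|\bp^{m-1}\varphi\|_{L^4}\|\nabla u\|_{L^\infty}\lesssim(E+K)^{1/2}.
\]
Hence $K^2\lesssim E+K$, and so $K\lesssim E^{1/2}$.

\noindent{\bf Step 3.} Proof of (iii).
A factor of weight $m-2$ is $O(S^{1/2})$ in $L^\infty$. A factor of weight $m-1$ is
$O(S)$ in $L^4$, and $O(S^{1/2})$ in $L^4$ if it is a derivative of $u$. A factor of
weight $m$ is a derivative of $u$ and is $O(S)$ in $L^2$. Since the total weight is at
most $m+1$, there are four cases.
\begin{itemize}
\item $j_1=m$. There is only one other factor, of weight one. Use $L^2\times L^\infty$.
\item $j_1=j_2=m-1$. Then $m=3$ and there is no other factor, so one of the two is a
derivative of $u$. Use $L^4\times L^4$.
\item $j_1=m-1>j_2$. There are at most three factors. Use
$L^4\times L^4\times L^\infty$.
\item $j_1\leq m-2$. At most four factors have weight $m-2$. Put the first two factors
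in $L^4$ and the rest in $L^\infty$.
\end{itemize}
In each case the product is $O(S^{3/2})$ in $L^2$.
\end{proof}

For tangential $\beta$ of length $m$, Lemmas \ref{lem:body} and \ref{lem:rem},
\eqref{rules}, and \eqref{good} now give
\begin{equation}\label{corr}
\|(z^\beta,y^\beta)\|_{L^2}\lesssim E^{1/2},\quad
\|\bp(z^\beta,y^\beta)\|_{L^2}\lesssim S^{3/2},\quad
\|(\bar a^\beta,b^\beta)\|_{L^2}\lesssim E.
\end{equation}

\subsection{Control of the normal derivatives and of the contact line}
\begin{lemma}\label{lem:control}
With sums over the tangential words of length $m$, we have
\[
E\lesssim1+\sum_\beta\|(\bar a^\beta,b^\beta)\|_{L^2},\qquad
|\gamma|_m\lesssim1+\sum_\beta|a^\beta_{\rm e}|_{L^2(\uG)}.
\]
\end{lemma}

\begin{proof}
Let $\beta$ be any word of length $m-1$. Write
$\check u=(\check\zeta,\check v)=\cd^\beta u$ and $R=\cL\,\cd^\beta(u,\xi)$, which
belongs to $\cR_{m-1}$ by Lemma \ref{lem:comm}. We claim that
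\begin{equation}\label{normal}
|\nabla\check u|\lesssim\sum_{j=0}^3|\fd_j\check u|+|R|+\mathbf 1_{\uI}|\nabla\check\zeta|.
\end{equation}
This is clear where $\cb\leq\frac12$. Elsewhere, the right-hand side bounds
$\dt\check u$ and $\partial_s\check u$. By \eqref{split}, it also bounds
\[
n^\perp\cdot\partial_r\check v,\qquad
\omega\,\partial_r\check\zeta+h\,n\cdot\partial_r\check v,\qquad\mbox{and, in }\uE,\quad
\gr\,\partial_r\check\zeta+\omega\,n\cdot\partial_r\check v.
\]
Since $h\gtrsim1$ in $\uI$ and $\gr h-\omega^2\geq c_0$ in $\uE\cap U$, the claim follows.

Let $G_l$ be the maximum of $\|\cd^{\tilde\beta}u\|_{L^2}$ over the words $\tilde\beta$
of length $m$ with at most $l$ letters in $\{4,5\}$. Permuting the letters changes
$\fd^{\tilde\beta}$ by a combination of the $\bp^\alpha$, $1\leq|\alpha|<m$. By
\eqref{good}, it changes $\cd^{\tilde\beta}u$ by $O(1)$ in $L^2$. If $\tilde\beta$ is not
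tangential, we may therefore assume that $\tilde\beta=(i,\beta)$ with $i\in\{4,5\}$.
Then \eqref{normal}, \eqref{rules}, and Lemmas \ref{lem:body} and \ref{lem:rem} give
$G_l\lesssim G_{l-1}+E^{1/2}$ for $1\leq l\leq m$. Using \eqref{ab} and \eqref{corr},
we find
\[
E\lesssim1+G_m\lesssim G_0+E^{1/2}
\lesssim\sum_\beta\|(\bar a^\beta,b^\beta)\|_{L^2}+E^{1/2},
\]
and Young's inequality proves the first estimate.

On $\uG$ we have $\varphi=\ul x+\gamma\ul N$, so
$n\cdot\ul N=(1+\kappa\gamma)/|\partial_s\varphi|\gtrsim1$. For
$\fd^\beta=\fd_0^j\fd_1^{m-j}$, the difference
$\fd^\beta\varphi-(\dt^j\partial_s^{m-j}\gamma)\ul N$ is $O(1+|\gamma|_{m-1})$ in
$L^2(\uG)$. The second estimate thus follows from \eqref{trace} and the
transversality condition in \eqref{pointwise}.
\end{proof}

\subsection{Application of the linear estimate}
We apply Proposition \ref{prop:lin} to each pair $(a^\beta,b^\beta)$. By \eqref{bphi}
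and Lemma \ref{lem:rem}, $\mu\lesssim S^{1/2}$. By \eqref{source}, Lemma \ref{lem:rem},
and \eqref{corr}, the source terms are $O(S^{3/2})$ in $L^2$. The initial data are
$O(E(0))=O(1)$ in $L^2$, by \eqref{corr} and \eqref{ini}. Since $S\geq1$ and
$\int_0^TS^{3/2}\,{\rm d}t\leq1$, we obtain
\[
\sup_{[0,T]}\|(\bar a^\beta,b^\beta)\|_{L^2}+|a^\beta_{\rm e}|_{L^2((0,T)\times\uG)}\lesssim1.
\]
By Lemma \ref{lem:control}, Assumption \ref{ass:boot} therefore implies
\begin{equation}\label{closed}
\sup_{[0,T]}E+\int_0^TS^2\,{\rm d}t\lesssim1,
\end{equation}
with a constant independent of $T$.

\subsection{Completion of the proof}\label{sect:end}
We no longer suppose Assumption \ref{ass:boot}. Let $T^*\leq T$ be the largest time
such that it holds on $[0,T^*]$. By \eqref{ini} and continuity, $T^*>0$, and
\eqref{closed} holds on $[0,T^*]$. For $t\leq T^*$, H\"older's inequality gives
\[
\int_0^tS^{3/2}\,{\rm d}t'\lesssim t^{1/4},\qquad\int_0^tS\,{\rm d}t'\lesssim t^{1/2}.
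\]
Integrating in time and using \eqref{bu} and \eqref{good}, we get
\[
\|u(t)\|_{m-1,{\rm e}}+\|v(t)\|_{m-1,{\rm i}}+|\gamma(t)|_{m-1}\leq M_0+Ct^{1/2}.
\]
Next, $\|\bp^{\leq2}(u,\tphi)\|_{L^4}\lesssim1$ by \eqref{bphi}, Lemma
\ref{lem:rem}\,(i), and \eqref{closed}. If $f$ is a component of
$\bp^{\leq1}(u,\tphi)$, then $f(t)-f(0)$ is thus $O(t)$ in $L^4$ and $O(1)$ in
$W^{1,4}$. By \eqref{GN},
\begin{equation}\label{holder}
\|f(t)-f(0)\|_{L^\infty}\lesssim t^{1/2}.
\end{equation}
Consequently $\gr h-|w|^2$, $\jump{\ul N\cdot\nabla\zeta}$, and
$\gamma=\ul N\cdot\tphi|_{\uG}$ differ uniformly by $O(t^{1/2})$ from their initial
values.

In view of \eqref{ini}, we can choose $T_0$, depending only on the admissible
constants, so that all the inequalities of Assumption \ref{ass:boot} hold on $[0,T^*]$
with a positive margin. By continuity, $T^*=T$. This proves \eqref{pointwise}, and
\eqref{APE} follows from \eqref{boot} and \eqref{closed}. \hfill$\Box$

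%======================================================================
\end{document}
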